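\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sums of $L$-functions over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chinta and Mohler evaluated the Friedberg--Hoffstein--Lieman double Dirichlet series of $n$th order $L$-functions over $\F_q(t)$. We extend their formula to every global function field containing the $n$th roots of unity, and to all twists of finite order. The formula has two terms in closed form and a polynomial term. The polynomial is supported in an explicit hexagon, and its coefficients satisfy a Weil bound with optimal exponent. For generic twists we find the exact number of Frobenius eigenvalues in each coefficient.
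\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge2$, a prime power $q\equiv1\pmod n$, and a function field $K$ of genus $g$ with constant field $\F_q$. This paper gives a formula for the double Dirichlet series obtained by summing the $L$-functions of the $n$th order characters of $K$. Like Weil's description of the zeta function of a curve, it expresses a power series through finitely many algebraic numbers and bounds their size.

The series, and a companion built from Gauss sums, were introduced by Friedberg, Hoffstein and Lieman \cite{FHL}, who obtained their continuation and functional equations from metaplectic Eisenstein series. For $n=2$, Fisher and Friedberg \cite{FF} proved rationality, with a specified denominator, in every genus. Chinta and Mohler \cite{CM} computed both series when $K=\F_q(t)$, $q\equiv1\pmod{2n}$ and there is no twist. With $x=q^{-s}$ and $y=q^{-w}$, their formula for the first is
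\begin{equation}\label{eq:CM}
Z_1=\frac1{1-q^{n+1}x^ny^n}\left(\frac1{1-qx}+\frac1{1-qy}-1\right).
\end{equation}
Over $\F_q(t)$ more is now known. Friedlander \cite{Fr} treated twisted Weyl group multiple Dirichlet series. Sawin \cite{Sa}, extending work of Diaconu and Pa\c sol \cite{DP}, constructed a large class of series, including \eqref{eq:CM}, from perverse sheaves. Their functional equations are studied in \cite{HL,SW}.

We construct the relevant perverse sheaf on an arbitrary curve. We then use Artin's vanishing theorem to follow its cohomology as multiples of a point are added to the divisors. The resulting recurrences take the place of Eisenstein series and also control Frobenius weights. The closed form terms are identified, as in \cite{CM}, from the vanishing of long character sums.

To state the results, let $X$ be the curve of $K$, let $S$ be a finite set of places, and put $U=X-S$. Unless we say otherwise, $S$ is nonempty. The letters $D,E,H$ denote effective divisors on $U$, and $|D|=q^{\deg D}$. Fix a character $\chi$ of $\F_q^\times$ of order $n$. It determines Hilbert symbols $(\ ,\ )_v$ and, for $f\in K^\times/K^{\times n}$, the power residue character $\chi_f=\prod_v(f,\cdot)_v$. Let $\cF(E)$ be the finite set of such $f$ with $v(f)\equiv v(E)\pmod n$ for all $v\notin S$. Let $\hat D$ be the part of $D$ at which $\chi_f$ is unramified. The weighting factor of \cite{FHL,CM} is
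\[
a(D,E)=\begin{cases}|H|^{n-1}&\text{if }\gcd(D,E)=nH,\\0&\text{if $\gcd(D,E)$ is not divisible by $n$.}\end{cases}
\]
Let $\phi$ be a function on $G_S=\prod_{v\in S}K_v^\times/K_v^{\times n}$. Let $\psi_1,\psi_2$ be Hecke characters of finite order, unramified outside $S$, and put $\psi_3=\psi_1\psi_2$. Wild ramification is allowed. The first series is
\[
Z_1(s,w;\phi,\psi_1,\psi_2)=\sum_{D,E}\sum_{f\in\cF(E)}
\frac{\phi(f)\chi_f(\hat D)a(D,E)\psi_1(D)\psi_2(E)}{|D|^s|E|^w}
=\sum_{j,k}c_{jk}x^jy^k.
\]
The choice of one character for each $E$ made in \cite{FF,FHL} corresponds to a particular $\phi$. Write $L(u,\psi)=\sum_D\psi(D)u^{\deg D}$ and $\zeta(u)=L(u,1)$. The second series is
\begin{multline*}
Z_2(s,w;\phi,\psi_1,\psi_2)=L(q^{n/2-1}y^n,\psi_2^n)\\
\times\sum_{D,E}\sum_{f\in\cF(E)}
\frac{\phi(f)G(f)\bar\chi_f(\hat D)b(D,E)\psi_1(D)\psi_2(E)}{|D|^s|E|^w}.
\end{multline*}
The normalized Gauss sum $G(f)$ and the weight $b(D,E)$ are recalled in Section \ref{sec:fe}.

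The first theorem puts the functional equations of \cite{FHL,CM} in the form we need. Set
\[
\hat\phi(h)=n^{-\#S}\sum_{f\in G_S}\phi(f)\prod_{v\in S}(h,f)_v,
\]
and let $\delta_\xi$ be the characteristic function of $\xi\in G_S$.

\begin{theorem}\label{thm:fe}
We have
\begin{align}
Z_1(s,w;\phi,\psi_1,\psi_2)&=Z_1(w,s;\hat\phi,\psi_2,\psi_1),\label{eq:swap}\\
Z_1(s,w;\delta_\xi,\psi_1,\psi_2)&=\Gamma(s)\,Z_2(1-s,w+s-\tfrac12;\delta_\xi,\bar\psi_1,\psi_3),\label{eq:fe}
\end{align}
where $\Gamma(s)$ is the product of local factors \eqref{eq:Gamma}.
\end{theorem}

The proof is in Section \ref{sec:fe}. We now describe the terms of the main formula. Call a Hecke character $\psi$ \emph{constant} if $\psi=\alpha^{\deg}$ for some $\alpha$. Put $\Lambda(u,\psi)=(1-\alpha qu)L(u,\psi)$ in that case and $\Lambda(u,\psi)=L(u,\psi)$ otherwise, so that $\Lambda$ is always a polynomial. Let
\[
\Delta=\begin{cases}1-\alpha q^{n+1}x^ny^n&\text{if }\psi_3^n=\alpha^{\deg},\\1&\text{if $\psi_3^n$ is not constant.}\end{cases}
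\]
Let $\cC$ be the set of $f\in K^\times/K^{\times n}$ for which $\chi_f\psi_1$ is a constant character $\alpha_f^{\deg}$. It has $n$ elements if $\psi_1^n$ is constant and is empty otherwise. Define
\[
M_1=\sum_{f\in\cC}\phi(f)\,\zeta(\alpha_fx)\,\Lambda\bigl((q\alpha_fx)^{n-1}y^n,\psi_2^n\bigr).
\]
Define $M_2$ in the same way with $(y,x,\hat\phi,\psi_2,\psi_1)$ in place of $(x,y,\phi,\psi_1,\psi_2)$. Writing $c_v$ for the conductor exponent at $v$, put
\begin{gather*}
\beta_i=2g-1+\sum_{v\in S}\max(1,c_v(\psi_i))\deg v\qquad(i=1,2,3),\\
N(x,y)=n^{2g}(1+x)^{\beta_1}(1+y)^{\beta_2}(1+xy+\dots+x^{n-1}y^{n-1})^{\beta_3}.
\end{gather*}
A subscript $jk$ on a power series denotes its coefficient of $x^jy^k$. The set $\cH=\{(j,k):N_{jk}\ne0\}$ is a lattice hexagon, possibly degenerate.

Fix a uniformizer $\pi_v$ at each place. For divisors $A,B$ supported on $S$ and taken modulo $n$, the functions
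\[
\phi_{A,B}(f)=\frac1n\prod_{v\in S}\mathbf 1_{v(f)\equiv v(B)}\,(f,\pi_v)_v^{v(A)}
\]
form a basis of the functions on $G_S$. All our data extend to $K\F_{q^r}$, by pulling back $S,A,B,\pi_v$ and composing $\chi,\psi_1,\psi_2$ with the norm. We call a quantity a \emph{Weil sum} if its value over $K\F_{q^r}$ is $\sum_{i=1}^l\pm\gamma_i^r$ for every $r\ge1$, with fixed signs and fixed nonzero algebraic numbers $\gamma_i$. These numbers are its \emph{eigenvalues}.

Our main result is the following.

\begin{theorem}\label{thm:main}
For all $K,S,\phi,\psi_1,\psi_2$ as above,
\begin{equation}\label{eq:main}
Z_1(s,w;\phi,\psi_1,\psi_2)=\frac{M_1+M_2+R}{\Delta},
\end{equation}
where $R$ is a polynomial in $x,y$ supported in $\cH$. For $\phi=\phi_{A,B}$, each $R_{jk}$ is a Weil sum with at most $8N(1,1)$ eigenvalues $\gamma$, and
\[
|\gamma|\le\begin{cases}q^{(j+k)/2+1}&\text{if }\Delta\ne1,\\q^{(j+k)/2}&\text{if }\Delta=1.\end{cases}
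\]
For $\phi=\delta_\xi$ we also have
\[
Z_2(1-s,w+s-\tfrac12;\delta_\xi,\bar\psi_1,\psi_3)=\frac{M_1+M_2+R}{\Gamma(s)\Delta}.
\]
\end{theorem}

For example, let $S$ consist of one place $\infty$ of degree one and let $\psi_1=\psi_2=1$. Take $\phi=\sum_{A,B}\phi_{A,B}$, the characteristic function of the classes which are monic with respect to $-\pi_\infty$. If $P(u)$ is the numerator of the zeta function of $X$, the theorem gives
\begin{multline}\label{eq:special}
(1-q^{n+1}x^ny^n)Z_1\\
=\frac{P(x)P(q^{n-1}x^{n-1}y^n)}{1-qx}+\frac{P(y)P(q^{n-1}x^ny^{n-1})}{1-qy}+R(x,y).
\end{multline}
Here $R_{jk}=0$ unless $j,k\le2gn$ and $|j-k|\le2g$. Only one pair $A,B$ contributes to each coefficient, so $|R_{jk}|\le8(2n)^{4g}q^{(j+k)/2+1}$. When $g=0$, the polynomial $R$ is a constant, necessarily $-1$, and we recover \eqref{eq:CM}.

For generic twists the eigenvalues can be counted exactly. Let $N^-$ be obtained from $N$ by lowering each $\beta_i$ by one. Call $(j,k)$ \emph{admissible} if $j+\deg A\equiv k+\deg B\equiv0\pmod n$. For $\phi=\phi_{A,B}$, only admissible pairs occur in $Z_1$, $M_1$ and $M_2$.

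\begin{theorem}\label{thm:generic}
Suppose that none of $\psi_1^n,\psi_2^n,\psi_3^n$ is constant. Let $\phi=\phi_{A,B}$ and allow $S$ to be empty. For admissible $(j,k)$, the number $(-1)^{j+k}c_{jk}$ is a Weil sum with exactly $N^-_{jk}$ eigenvalues, all with the sign $+$. They satisfy $|\gamma|\le q^{(j+k)/2}$, with equality if $S$ is empty.
\end{theorem}

Both theorems are proved in Section \ref{sec:eval}. There we also show that the exponent $(j+k)/2+1$ and the degree $2gn$ cannot be lowered.

We close with a word on scope. Rationality by itself is within reach of the analytic methods of \cite{FF,FHL}. What we add is the shape of \eqref{eq:main} and the control of the support and eigenvalues of $R$. We do not give $R$ in closed form. It is determined by the finitely many $c_{jk}$ with $(j,k)\in\cH$, much as $P(u)$ is determined by finitely many point counts. It enters the residue along $\Delta=0$, which by \cite{FHL} involves the coefficients of the $n$-fold metaplectic theta function.

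\section{Residue symbols and $L$-functions}\label{sec:L}

We normalize the Hilbert symbol by
\[
(f,h)_v=\chi\Bigl(\mathrm N_{v}\bigl((-1)^{v(f)v(h)}f^{v(h)}h^{-v(f)}\bmod v\bigr)\Bigr),
\]
where $\mathrm N_v$ is the norm from the residue field to $\F_q$. Thus $(f,\pi_v)_v$ is $\chi\circ\mathrm N_v$ of the leading coefficient of $f$ with respect to $-\pi_v$. For $c\in\F_q^\times$ we have $\chi_c=\chi(c)^{\deg}$. The assertion above about admissible pairs follows from $\deg\operatorname{div}f=0$ and the substitution $f\mapsto cf$; for $M_2$ one also uses \eqref{eq:hatphi} below.

The rational functions $L(u,\psi_i)$ and $L(u,\psi_i^n)$ have degree $\beta_i-1$, since $n$ is prime to $q$. If $\psi_1^n$ is constant, then $\psi_1$ is tame, so $\deg\Lambda(u,1)=\beta_1$ and $\beta_2=\beta_3$.

Let $f\in\cF(E)$. As in \cite[Proposition 2.1]{CM}, summing a geometric series at each place gives
\begin{equation}\label{eq:Lhat}
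\sum_D\chi_f(\hat D)a(D,E)\psi_1(D)x^{\deg D}=L(x,\chi_f\psi_1)\prod_{v\notin S}P_v(T_v).
\end{equation}
Here $T_v=\chi_f(\hat v)\psi_1(v)x^{\deg v}$ and, with $e=v(E)$,
\begin{equation}\label{eq:P}
P_v(T)=\begin{cases}
\sum_{0\le nc<e}(|v|^{n-1}T^n)^c&\text{if }n\nmid e,\\[1mm]
(1-T)\sum_{0\le nc<e}(|v|^{n-1}T^n)^c+(|v|^{n-1}T^n)^{e/n}&\text{if }n\mid e.
\end{cases}
\end{equation}
In the second case the sum telescopes at $T=1/|v|$, giving $P_v(1/|v|)=1$.

\begin{proposition}\label{prop:polar}
For each $k$, the coefficient of $y^k$ in $\Delta Z_1-M_1$ is a polynomial in $x$.
\end{proposition}

\begin{proof}
The function \eqref{eq:Lhat} is a polynomial unless $f\in\cC$. Let $f\in\cC$. Then $f\in\cF(E)$ exactly when $n\mid E$, and $L(x,\chi_f\psi_1)=\zeta(\alpha_fx)$. The only pole is a simple one at $x=1/(q\alpha_f)$, where every $P_v(T_v)$ equals $1$. The $\alpha_f$ are distinct, so at this point $Z_1$ has the polar part of
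\[
\phi(f)\zeta(\alpha_fx)L(y^n,\psi_2^n).
\]
Since $\psi_1^n=\alpha_f^{n\deg}$, the value of $\Delta$ there is $\Lambda(y^n,\psi_2^n)/L(y^n,\psi_2^n)$. Hence $\Delta Z_1$ and $M_1$ have the same polar parts.
\end{proof}

\section{Functional equations: $Z_1\to Z_1$ and $Z_1\to Z_2$}\label{sec:fe}

\begin{proof}[Proof of \eqref{eq:swap}]
The Hilbert symbol makes $\A_K^\times/\A_K^{\times n}$ self-dual. The discrete cocompact subgroup $K^\times/K^{\times n}$ is its own annihilator \cite[XIII, \S5]{We}, and the self-dual measure on $K_v^\times/K_v^{\times n}$ gives each point mass $1/n$. Put $\Phi_v^{c,e}(f)=\mathbf 1_{v(f)\equiv e}(f,\pi_v)_v^c$. Writing $f$ as $\pi_v^e$ times a unit, we find
\[
\frac1n\sum_f\Phi_v^{c,e}(f)(h,f)_v=(\pi_v,\pi_v)_v^{ce}\,\Phi_v^{e,c}(h).
\]
If $a(D,E)\ne0$, then at each $v\notin S$ one of $v(D),v(E)$ is divisible by $n$. Poisson summation for $\phi\otimes\bigotimes_{v\notin S}\Phi_v^{v(D),v(E)}$ therefore gives
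\begin{equation}\label{eq:recip}
\sum_{f\in\cF(E)}\phi(f)\chi_f(\hat D)=\sum_{h\in\cF(D)}\hat\phi(h)\chi_h(\hat E).
\end{equation}
As $a(D,E)$ is symmetric, \eqref{eq:swap} follows.
\end{proof}

This argument also applies when $S$ is empty. The local calculation shows that
\begin{equation}\label{eq:hatphi}
\hat\phi_{A,B}=\eta\,\phi_{B,A},\qquad\eta=\chi(-1)^{\sum_{v}v(A)v(B)\deg v}.
\end{equation}
Over $\F_{q^r}$ the sign becomes $\eta^r$.

For the second equation, choose a nontrivial character $\prod_v\mathbf e_v$ of $\A_K/K$. Let $\mathfrak d$ be the part on $U$ of the associated canonical divisor. With Tate's local factors \cite{Ta}, taken for self-dual measures, put $G(f)=\prod_{v\notin S}\varepsilon(\frac12,\chi_{f,v},\mathbf e_v)$ and
\begin{equation}\label{eq:Gamma}
\Gamma(s)=\psi_1(\mathfrak d)|\mathfrak d|^{1/2-s}\prod_{v\in S}\gamma\bigl(s,(\xi_v,\cdot)_v\psi_{1,v},\mathbf e_v\bigr).
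\end{equation}
The weight $b$ of \cite{FHL,CM} is multiplicative, and its local values are given by
\[
B_e(T')=\sum_{j\ge0}b(jv,ev)T'^j=\begin{cases}
(1-T')^{-1}&\text{if }e=0,\\
(|v|^{1/2}T')^{e}\dfrac{1-(|v|T')^{-1}}{1-T'}&\text{if }n\mid e,\ e>0,\\
(|v|^{1/2}T')^{e-1}&\text{if }n\nmid e.
\end{cases}
\]

\begin{proof}[Proof of \eqref{eq:fe}]
Fix $E$ and $f\in\cF(E)$ with image $\xi$ in $G_S$. For $v\notin S$ put $e=v(E)$, and let $\iota=0$ if $n\mid e$ and $\iota=1$ otherwise. With $T'=1/(|v|T)$, comparison with \eqref{eq:P} gives
\[
P_v(T)=(|v|^{1/2}T)^{e-\iota}(1-T')^{1-\iota}\sum_{0\le nc\le e}|v|^{(n/2-1)c}B_{e-nc}(T').
\]
At $T=T_v$ the first factor is $(\psi_1(v)|v|^{1/2-s})^{e-\iota}$. Let $E_\flat$ be the sum of the places with $\iota=1$. The functional equation of the Hecke $L$-function reads
\[
L(q^{-s},\chi_f\psi_1)=\Gamma(s)G(f)\psi_1(E_\flat)|E_\flat|^{1/2-s}L(q^{s-1},\bar\chi_f\bar\psi_1).
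\]
Hence \eqref{eq:Lhat} equals
\[
\Gamma(s)G(f)\psi_1(E)|E|^{1/2-s}\sum_{nH\le E}|H|^{n/2-1}\sum_D\frac{\bar\chi_f(\hat D)b(D,E-nH)\bar\psi_1(D)}{|D|^{1-s}}.
\]
Multiply by $\psi_2(E)|E|^{-w}$ and sum over $E$ and $f$. This proves \eqref{eq:fe} as an identity of power series in $y$ with coefficients in $\C(x)$.
\end{proof}

\section{Intersection complexes}\label{sec:ic}

In this section and the next, $S$ may be empty. Fix $\ell\nmid q$ and identify $\overline{\mathbb Q}_\ell$ with $\C$. Cohomology is taken over $\overline\F_q$, and $F$ is the geometric Frobenius. We write $V\langle c\rangle$ for $V$ with $F$ multiplied by $c$. For a unit $u$, the Kummer sheaf $\cL_\chi(u)$ has trace function $\chi(u)$. Throughout, $\nu=j+k$.

Besides the trace formula, duality and the K\"unneth formulas, we use the following facts.
\begin{itemize}
\item A perverse sheaf on an affine variety has $H^i=0$ for $i>0$ and $H_c^i=0$ for $i<0$ (Artin vanishing). Both direct images under an affine open immersion preserve perversity, and restriction to a Cartier divisor lowers perverse degrees by at most one \cite[\S4.1]{BBD}.
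\item The intersection complex of a local system with finite monodromy on a variety of dimension $\nu$ is pure of weight $\nu$. Its stalks in degree $i$ and its $H_c^i$ have weights $\le\nu+i$, and its $H^i$ has weights $\ge\nu+i$ \cite[\S5]{BBD}.
\item The trace functions of a perverse sheaf over all $\F_{q^r}$ determine its composition factors \cite[1.1.2]{La2}. Euler characteristics with and without compact support agree \cite{La1}.
\end{itemize}

We begin on the affine line. Regard $\A^j\times\A^k$ as the space of pairs $(d,m)$ of monic polynomials of degrees $j,k$. Put $\rho(d,m)=\prod_{d(p)=0}m(p)$, and let $\cI_{jk}$ be the intermediate extension of $\cL_\chi(\rho)[\nu]$. The next result, and the duality argument for it, are due to Sawin \cite{Sa}. We include a proof for completeness.

\begin{proposition}\label{prop:local}
The stalk of $\cI_{jk}$ at $(d,m)$ vanishes unless $\gcd(d,m)=h^n$ for a monic $h$. In that case it has dimension one and lies in degree $-\nu+2(n-1)\deg h$. At a rational point, $F$ acts on it by $|h|^{n-1}\chi(\rho(d/h^n,m/h^n))$.
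\end{proposition}

\begin{proof}
Put $a=a(t^j,t^k)$. We first check that the claimed eigenvalues sum to $q^\nu/a$ if $a\ne0$, and to $0$ otherwise; this is the calculation of \cite{CM}. Let $j\ge k$. By \eqref{eq:Lhat}, the sum over $d$ vanishes unless $m$ is an $n$th power, since otherwise \eqref{eq:Lhat} is a polynomial of degree less than $k$. For each $n$th power $m$ it equals $q^j$, because $P_v(1/|v|)=1$. This gives the claim. Interchanging $d$ and $m$ multiplies the summand by $\chi(-1)^{jk}$, which is $1$ if $a\ne0$, so the case $j<k$ follows.

We now use induction on $\nu$, for all $q$ and $\chi$ at once. We may assume $jk>0$. Suppose the roots of $dm$ are not all equal. Grouping nearby roots expresses $\cI_{jk}$ \'etale locally as an external product of smaller complexes, tensored with the Kummer sheaf of the resultants between different groups. The assertion at $(d,m)$ follows by induction. Frobenius permutes the factors without sign, since before the shift all degrees are even.

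There remains the curve of pairs $((t-c)^j,(t-c)^k)$, along which all stalks are isomorphic by translation. The action of $\lambda\in\mathbb G_m$ multiplying roots by $\lambda^n$ contracts the space to the origin, and $\cI_{jk}$ is equivariant. By the contraction principle \cite{Sp}, the stalk at the origin equals $R\Gamma(\A^\nu,\cI_{jk})$. It is therefore pure of weight $\nu$.

Let $\epsilon_\chi$ be $(-1)^\nu$ times the trace on this stalk, minus $a$. This is a Weil sum of weights $\le\nu-2$. Indeed the stalk lies in degrees $\le-2$ by the support condition, and $a$ is zero or has weight $2(n-1)\min(j,k)/n\le\nu-2$. The trace formula, duality and the first paragraph give
\[
q\,\epsilon_\chi=q^\nu\epsilon_{\bar\chi}^\vee,
\]
where $\vee$ inverts the eigenvalues. The left side has weights $\le\nu$ and the right side has weights $\ge\nu+2$. So $\epsilon_\chi=0$, and purity determines the stalk from its traces.
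\end{proof}

We pass to the curve $X$. From now on $\phi=\phi_{A,B}$ and $(j,k)$ is admissible. Consider the products of symmetric powers
\[
\bar Y=X^{(j)}\times X^{(k)}\ \supset\ Y=U^{(j)}\times U^{(k)}\ \supset\ Y^\circ,
\]
where $Y^\circ$ is the locus of disjoint pairs $(D,E)$. Let $\tilde Y\to\bar Y$ parametrize classes $\mathcal N\in\Pic X$ with $\mathcal N^n\cong\mathcal O(E+B)$. This cover is finite \'etale, and geometrically it is a $(\Z/n)^{2g}$-torsor.

\'Etale locally on $\tilde Y$, choose $\mathcal N$, such an isomorphism, and a generator of $\mathcal N$ near $D\cup S$. Dividing the canonical rational section of $\mathcal O(E+B)$ by the $n$th power of the generator gives a family of functions $f$. Each is a local equation for $E+B$ near $D\cup S$. Over $Y^\circ$ we obtain a unit
\[
f(D+A)=\prod_{p\in D}f(p)\prod_{p\in S(\overline\F_q)}\operatorname{lead}_p(f)^{A_p}.
\]
Here points are counted with multiplicity, $A_p$ is the multiplicity of $p$ in $A$, and leading coefficients are taken with respect to $-\pi_v$. Other choices replace $f$ by $cfh^n$, with $c$ a unit on the base and $h$ a unit near $D\cup S$. This multiplies $f(D+A)$ by the $n$th power of
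\[
c^{(j+\deg A)/n}h(D+A).
\]
That quantity depends only on $ch^n$, and does so multiplicatively. Hence the sheaves $\cL_\chi(f(D+A))$ glue to a rank one local system $\cM$. Let $\cE$ be its direct image on $Y^\circ$, of rank $n^{2g}$. It is a relative of the Heisenberg local systems of \cite{BFS}.

Let $\Psi=\psi_1^{(j)}\boxtimes\psi_2^{(k)}$ be the rank one local system on $Y$ with trace function $\psi_1(D)\psi_2(E)$. Take the intermediate extension of $\cE[\nu]$ to $Y$, tensor it with $\Psi$, and extend by zero to $\bar Y$. Call the result $\cK_{jk}$. It is perverse, because $\bar Y-Y$ is a divisor. We put $\cK_{jk}=0$ if an index is negative.

\begin{proposition}\label{prop:K}
The complexes $\cK_{jk}$ have the following properties.
\begin{enumerate}
\item[(i)] Near a geometric point $(\sum j_pp,\sum k_pp)$, identify $\bar Y$ \'etale locally with $\prod_pX^{(j_p)}\times X^{(k_p)}$, the product being over $p$ with $j_p+k_p>0$. Then $\cK_{jk}$ is locally a sum of $n^{2g}$ copies of an external product. The factor at $p\in U$ is $\cI_{j_pk_p}$. The factor at $p\in S$ has zero stalk at $(j_pp,k_pp)$.
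\item[(ii)] We have $c_{jk}=\sum_i(-1)^{\nu+i}\Tr(F\mid H^i(\bar Y,\cK_{jk}))$, and likewise over every $\F_{q^r}$.
\item[(iii)] Let $z\in U(\F_q)$, and let $i_z$ be the inclusion of the locus $\{z\le D,\ z\le E\}$. Both $i_z^*\cK_{jk}$ and $i_z^!\cK_{jk}$ are supported on $\{nz\le D,\ nz\le E\}\cong X^{(j-n)}\times X^{(k-n)}$, and
\begin{align*}
i_z^*\cK_{jk}&\cong\cK_{j-n,k-n}[2]\langle\psi_3^n(z)q^{n-1}\rangle,\\
i_z^!\cK_{jk}&\cong\cK_{j-n,k-n}[-2]\langle\psi_3^n(z)q^{n+1}\rangle.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Sigma$ consist of the given points $p$ and the points of $S$. Choose a rational function $t$ which is regular, \'etale and injective on $\Sigma$. For nearby $(D,E)$, let $d,m$ be the monic polynomials with divisors $t_*D,t_*E$. The map $(D,E)\mapsto(d,m)$ is \'etale at the given point. Near $D\cup S$, the function $f$ is a unit times $m(t)\prod_{p\in S}(t-t(p))^{B_p}$. Thus $f(D+A)$ is a unit times
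\[
\rho(d,m)\prod_{p\in S}d(t(p))^{B_p}m(t(p))^{A_p}.
\]
Factor $d$ and $m$ by grouping the roots near each $t(p)$. Up to a unit, the displayed function becomes a product of functions on the separate factors. Also $\Psi$ is an external product, and both extension functors commute with external products. This proves (i).

(ii) Since $\operatorname{Br}(\F_q)=0$, the rational points of $\tilde Y$ above $(D,E)\in Y(\F_q)$ correspond to the classes $f\in K^\times/K^{\times n}$ with $\operatorname{div}f\equiv E+B$, taken modulo constants. There are $n$ classes for each point. We claim that at such a point the intermediate extension of $\cM[\nu]$ has trace
\begin{equation}\label{eq:trace}
(-1)^\nu\,n\phi(f)\,\chi_f(\hat D)\,a(D,E).
\end{equation}
The stalk has dimension at most one, so it suffices to check this over $\F_{q^r}$ for all large $r$. Over such a field we may choose $t$ as in (i). We may also choose the family $f$ Zariski locally, since $X$ has a rational point and hence a Poincar\'e bundle. Then $f(D+A)$ is $\rho(d,m)$ times the unit $(f/m(t))(D)\,f(A)$, and Proposition \ref{prop:local} gives \eqref{eq:trace}. Now (ii) is the trace formula.

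(iii) We first work over $Y$. By (i) and Proposition \ref{prop:local}, $i_z^*\cK_{jk}[-2]$ has the stated support. Its stalks lie in the same degrees as those of $\cK_{j-n,k-n}$, so it lies in perverse degrees $\le0$. It also lies in perverse degrees $\ge0$, because $i_z^*$ is a composite of two restrictions to Cartier divisors. So it is perverse.

The same is true on the cover $\tilde Y$, where we identify $\mathcal N$ with $\mathcal N(-z)$. Adding $nz$ to $D$ and $E$ multiplies \eqref{eq:trace} by $q^{n-1}$ and the trace of $\Psi$ by $\psi_3^n(z)$. On each connected component of the cover we thus have two perverse sheaves with the same trace functions, one of them simple. They are isomorphic, which gives the first formula.

The dual of $\cK_{jk}|_Y$ is the complex attached to $\bar\chi,\bar\psi_1,\bar\psi_2$, twisted by $\langle q^{-\nu}\rangle$. Dualizing gives the second formula over $Y$. Finally, in the local description (i), the functors $i_z^*$ and $i_z^!$ act only on the factor at $z$. Both complexes therefore vanish outside $Y$.
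\end{proof}

The construction is symmetric in the two variables. Indeed $\cE$ has finite monodromy, so it is determined by its traces. By \eqref{eq:recip} and \eqref{eq:hatphi}, interchanging the factors carries it to the local system attached to $(B,A)$, twisted by $\langle\eta\rangle$. Every statement below thus has a counterpart with the variables interchanged.

Define the \emph{rank} of a Weil sum to be the sum of its signs. It is well defined, additive and multiplicative.

\begin{proposition}\label{prop:euler}
The Euler characteristic of $\cK_{jk}$ is $N^-_{jk}$. Equivalently, $c_{jk}$ has rank $(-1)^\nu N^-_{jk}$.
\end{proposition}

\begin{proof}
Let $Z^\circ$ be the part of $Z_1$ coming from disjoint pairs. Removing the greatest common divisor gives $Z_1=L(q^{n-1}x^ny^n,\psi_3^n)Z^\circ$.

Let $G_1,G_2$ be the geometric monodromy groups of $\cE$ and $\Psi$. The order of $G_1$ is prime to $q$, since $G_1$ lies in the wreath product of $\mu_n$ with $(\Z/n)^{2g}$. Consider the associated $G_1\times G_2$-torsor over $Y^\circ$. By \cite[Theorem 3.2]{DL}, an automorphism of finite order has alternating trace zero on $H_c^*$ if its part of order prime to $q$ has no fixed point. Thus only elements of $G_2$ can have nonzero trace. It follows that $\cE\otimes\Psi$ has $n^{2g}$ times the Euler characteristic of $\Psi$ on $Y^\circ$. The traces for $\Psi$ have generating series
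\[
\sum_{\gcd(D,E)=0}\psi_1(D)\psi_2(E)x^{\deg D}y^{\deg E}=\frac{L(x,\psi_1)L(y,\psi_2)}{L(xy,\psi_3)}.
\]
Taking ranks of coefficients turns both $L(u,\psi_i)$ and $L(u,\psi_i^n)$ into $(1-u)^{\beta_i-1}$. So it turns $Z_1$ into the admissible part of
\[
n^{2g}(1-x)^{\beta_1-1}(1-y)^{\beta_2-1}\left(\frac{1-x^ny^n}{1-xy}\right)^{\beta_3-1}=N^-(-x,-y).\qedhere
\]
\end{proof}

\section{Recurrences}\label{sec:rec}

Suppose $z\in U(\F_q)$. Consider the open subsets of $\bar Y$
\[
W_1=\{z\notin E\},\quad W_2=\{z\notin D\},\quad W=W_1\cup W_2,\quad W_{12}=W_1\cap W_2.
\]
The last one is affine. Write $H^i_{jk}=H^i(\bar Y,\cK_{jk})$, and $H^i_{jk}(W)=H^i(W,\cK_{jk})$, and similarly for the other open sets.

\begin{proposition}\label{prop:rec}
These groups satisfy the following.
\begin{enumerate}
\item[(i)] There is a long exact sequence
\[
\cdots\to H^{i-2}_{j-n,k-n}\langle\psi_3^n(z)q^{n+1}\rangle\to H^i_{jk}\to H^i_{jk}(W)\to\cdots.
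\]
\item[(ii)] The map $H^i_{jk}(W)\to H^i_{jk}(W_1)\oplus H^i_{jk}(W_2)$ is surjective for $i=1$ and bijective for $i\ge2$. The weights of $H^i_{jk}(W)$ are at most $\nu+i+1$ for all $i$. The same bound holds for $H^i_{jk}(W_1)$ when $i\ge1$.
\item[(iii)] For $i\ge1$ we have $H^{i+n}_{j+n,k}(W_1)\cong H^i_{jk}(W_1)\langle\psi_1^n(z)q^n\rangle$.
\item[(iv)] Suppose $S$ is nonempty. Then $H^*_{jk}(W_{12})$ lies in degree $0$ and has dimension $N_{jk}$. The group $H^i_{jk}(W_1)$ vanishes for $i<0$ and has dimension at most $N_{j-i,k}$ for $i\ge0$. Moreover
\[
\sum_i\dim H^i_{jk}\le3N(1,1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the sequence for cohomology with supports in $\bar Y-W$, combined with Proposition \ref{prop:K}(iii). It bounds the weights of $H^i_{jk}(W)$ by the larger of $\nu+i$ and
\[
(\nu-2n)+(i-1)+(2n+2)=\nu+i+1.
\]
The rest of (ii) follows from the Mayer--Vietoris sequence and Artin vanishing on $W_{12}$.

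For $0\le c\le j$, let $\cG_c$ be the restriction of $\cK_{jk}[-c]$ to
\[
W_1\cap\{cz\le D\}\cong X^{(j-c)}\times(X-z)^{(k)},
\]
and put $\cG_{j+1}=0$. Each of these loci is a smooth divisor in the preceding one. On $W_1$ the factor at $z$ in Proposition \ref{prop:K}(i) is a shifted constant sheaf. So $\cG_c$ is perverse, and there are Gysin triangles
\begin{equation}\label{eq:gysin}
R\Gamma(\cG_{c+1})[-1]\langle q\rangle\to R\Gamma(\cG_c)\to V_c,
\end{equation}
where $V_c=R\Gamma(\Omega_c,\cG_c)$ and $\Omega_c=(X-z)^{(j-c)}\times(X-z)^{(k)}$. By Artin vanishing, $V_c$ lies in degrees $\le0$.

The local description also shows that over $U^{(j-c)}\times(U-z)^{(k)}$ the complex $\cG_c$ is an intermediate extension. The unit defining its local system is $f(D+cz+A)=f(z)^cf(D+A)$. This has two consequences. First, $\cG_n\cong\cK_{j-n,k}|_{W_1}\langle\psi_1^n(z)\rangle$. Second, up to a constant twist, $\cG_c|_{\Omega_c}$ is the restriction of the complex $\cK_{j-c,k}$ attached to $(S\cup\{z\},A+cz,B)$.

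Composing the first $n$ maps in \eqref{eq:gysin} gives a map
\[
R\Gamma(W_1,\cK_{j-n,k})[-n]\langle\psi_1^n(z)q^n\rangle\to R\Gamma(W_1,\cK_{jk})
\]
whose cone lies in degrees $\le n-1$. This proves (iii).

For (iv) we use the argument of Beilinson's basic lemma \cite{Be}. The direct image of $\cG_c|_{\Omega_c}$ on $X^{(j-c)}\times X^{(k)}$ is perverse. Apply Proposition \ref{prop:K}(i) to $S\cup\{z\}$. Forming the direct image changes only the factor at $z$, so its stalks vanish wherever a divisor meets $S$. It is therefore the extension by zero of a perverse sheaf on the affine variety $U^{(j-c)}\times U^{(k)}$. Hence $V_c$ lies in degrees $\ge0$, and so in degree $0$.

Adding $z$ to $S$ raises each $\beta_i$ by one. Proposition \ref{prop:euler} therefore gives $\dim V_c=N_{j-c,k}$. This proves the assertion on $W_{12}=\Omega_0$, and \eqref{eq:gysin} gives the assertion on $W_1$. By Mayer--Vietoris and symmetry,
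\[
\sum_i\dim H^i_{jk}(W)\le\sum_{j'\le j}N_{j'k}+\sum_{k'\le k}N_{jk'}+N_{jk}.
\]
This is at most three times the sum of the coefficients of $N$ over the hook with corner $(j,k)$. The hooks with corners $(j-nt,k-nt)$, for $t\ge0$, are disjoint. Iterating (i) gives the last bound.
\end{proof}

\section{Evaluation of $Z_1$ and $Z_2$}\label{sec:eval}

By Weil's bound, $U(\F_{q^r})$ is nonempty for all large $r$. If $\psi_3^n$ is not constant, then for all large $r$ it takes two different values on $U(\F_{q^r})$. We apply Section \ref{sec:rec} over these fields.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By linearity we may take $\phi=\phi_{A,B}$. Define $R=\Delta Z_1-M_1-M_2$. Only admissible $(j,k)$ need be considered.

\emph{The number of eigenvalues.} By Propositions \ref{prop:K}(ii) and \ref{prop:rec}(iv), $c_{jk}$ is a Weil sum with at most $3N(1,1)$ eigenvalues. The bound on dimensions does not depend on the constant field, so it holds even if $U(\F_q)$ is empty. The coefficient $(M_1)_{jk}$ vanishes unless $k=n\kappa$. In that case it equals
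\begin{equation}\label{eq:Mcoef}
\Bigl(\sum_{f\in\cC}\phi(f)\alpha_f^j\Bigr)q^{(n-1)\kappa}\cdot[u^{j-(n-1)\kappa}]\zeta(u)\cdot[u^\kappa]\Lambda(u,\psi_2^n).
\end{equation}
The elements of $\cC$ differ by constants and, by admissibility, contribute equally. So the first factor is zero or a root of unity, and over $\F_{q^r}$ it is raised to the $r$th power. Hence \eqref{eq:Mcoef} is a Weil sum with at most $2^{\beta_1+\beta_2}\le N(1,1)$ eigenvalues. The same holds for $M_2$, so $R_{jk}$ is a Weil sum with at most $8N(1,1)$ eigenvalues.

Cancel equal eigenvalues of opposite sign. If the resulting sum is $O(T^r)$ as $r\to\infty$, then all its eigenvalues satisfy $|\gamma|\le T$. If it vanishes for all large $r$, it is empty. So for the rest of the proof we work over $\F_{q^r}$ with $r$ large, and write $q$ for $q^r$. Implied constants are independent of $r$ and of the point $z\in U(\F_q)$.

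\emph{Splitting the coefficients.} Put $\Delta_z=1-\psi_3^n(z)q^{n+1}x^ny^n$. If $\psi_3^n$ is constant then $\Delta_z=\Delta$, so $\Delta_z/\Delta$ is a polynomial in all cases. By Proposition \ref{prop:rec}(i), $(\Delta_zZ_1)_{jk}$ is $(-1)^\nu$ times the alternating trace on $H^*_{jk}(W)$. For $a=1,2$ define
\[
\sigma_a(j,k)=\sum_{i\ge1}(-1)^{\nu+i}\Tr(F\mid H^i_{jk}(W_a)).
\]
By Proposition \ref{prop:rec}(ii) and (iv), the remaining contributions come from $H^0_{jk}(W)$ and from the kernel of $H^1_{jk}(W)\to H^1_{jk}(W_1)\oplus H^1_{jk}(W_2)$. Their dimensions are at most $2N_{jk}$ and $N_{jk}$, and their weights are at most $\nu+2$. Hence
\begin{equation}\label{eq:split}
\bigl|(\Delta_zZ_1)_{jk}-\sigma_1(j,k)-\sigma_2(j,k)\bigr|\le3N_{jk}\,q^{\nu/2+1}.
\end{equation}

\emph{Comparing $\sigma_1$ with $M_1$.} Write
\[
M_1^z=\frac{\Delta_z}{\Delta}M_1=\sum_{f\in\cC}\phi(f)\frac{Q^f(x,y)}{1-q\alpha_fx},
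\]
where
\[
Q^f=\frac{\Delta_z}{\Delta}\,\Lambda(\alpha_fx,1)\,\Lambda\bigl((q\alpha_fx)^{n-1}y^n,\psi_2^n\bigr).
\]
The Riemann hypothesis for curves gives $Q^f_{jk}=O(q^{\nu/2+1})$. Moreover $Q^f$ is supported in $\cH\cup(\cH+(1,0))$. To see this, recall that $\beta_2=\beta_3$ when $\cC$ is nonempty. Thus $\cH$ contains the exponent of $x^i(x^{n-1}y^n)^\kappa$ whenever $0\le i\le\beta_1$ and $0\le\kappa\le\beta_2$. This settles the case $\Delta_z=\Delta$. In the other case $\Lambda(u,\psi_2^n)$ has degree $\beta_2-1$, and we use $x^ny^n=x\cdot x^{n-1}y^n$.

Define
\[
\lambda_{jk}=\sum_{f\in\cC}\phi(f)\sum_{j'\ge0}Q^f_{j'k}(q\alpha_f)^{j-j'}.
\]
Then $(M_1^z)_{jk}$ is the part of this sum with $j'\le j$, so
\begin{equation}\label{eq:lamM}
\lambda_{jk}-(M_1^z)_{jk}=O(q^{(\nu+1)/2}).
\end{equation}
Put $\mu=\psi_1^n(z)q^n$. Then $\lambda_{j+n,k}=\mu\lambda_{jk}$. If $t$ is large, $N$ has no terms of degree $j+nt$ in $x$, so $\sigma_2(j+nt,k)=0$. Proposition \ref{prop:polar} and \eqref{eq:split} now give, for large $t$,
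\[
\sigma_1(j+nt,k)=(\Delta_zZ_1)_{j+nt,k}=\mu^t\lambda_{jk}.
\]
By Proposition \ref{prop:rec}(iii), the degrees $i>nt$ contribute exactly $\mu^t\sigma_1(j,k)$ to the left side. In a degree $1\le i\le nt$ there are at most $N_{j+nt-i,k}$ eigenvalues. Each has absolute value at most
\[
q^{(\nu+nt+i+1)/2}\le|\mu|^tq^{(\nu+1)/2}.
\]
Dividing by $\mu^t$, we obtain
\begin{equation}\label{eq:lamsig}
|\sigma_1(j,k)-\lambda_{jk}|\le q^{(\nu+1)/2}\sum_{j'\ge j}N_{j'k}.
\end{equation}
Together with \eqref{eq:lamM}, this gives $\sigma_1(j,k)=(M_1^z)_{jk}+O(q^{(\nu+1)/2})$.

The error vanishes if $(j,k)\notin\cH$. Each row of $\cH$ is an interval, so there are two cases. If $N_{j'k}=0$ for all $j'\le j$, then $\sigma_1(j,k)=0$ by Proposition \ref{prop:rec}(iv), and $(M_1^z)_{jk}=0$ by the support of $Q^f$. If $N_{j'k}=0$ for all $j'\ge j$, then $\sigma_1(j,k)=\lambda_{jk}$ by \eqref{eq:lamsig}. In this case $Q^f_{j'k}=0$ for $j'>j$, so $\lambda_{jk}=(M_1^z)_{jk}$.

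\emph{Conclusion.} By symmetry the same statements hold for $\sigma_2$ and $M_2$. In view of \eqref{eq:split}, the series $R^z=(\Delta_z/\Delta)R$ is supported in $\cH$ and satisfies $R^z_{jk}=O(q^{\nu/2+1})$. If $\psi_3^n$ is constant, then $R^z=R$ and we are done.

Otherwise choose $z,z'$ at which $\psi_3^n$ takes different values $\omega,\omega'$. These are roots of unity of bounded order, and
\[
R=\frac{\omega'R^z-\omega R^{z'}}{\omega'-\omega},\qquad
q^{n+1}x^ny^nR=\frac{R^z-R^{z'}}{\omega'-\omega}.
\]
The first identity shows that $R$ is supported in $\cH$. The second shows that $R_{jk}=O(q^{\nu/2})$. Finally, the formula for $Z_2$ follows from \eqref{eq:fe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Work again over a large constant field. Fix $k$ and a geometric point $E$ of $U^{(k)}$, and stratify $U^{(j)}\times\{E\}$ by $\gcd(D,E)$. Only the strata with $\gcd(D,E)=nH$ carry nonzero stalks. Such a stratum is $V^{(j')}$, where $V=U-\supp(E-nH)$ and $j'=j-n\deg H$.

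By repeated use of Proposition \ref{prop:K}(iii), the restriction of $\cK_{jk}$ to this stratum is geometrically a shift of a sum of sheaves $\cL^{(j')}$. Here $\cL$ is the rank one local system on $V$ attached to some $\chi_f\psi_1$. It is nontrivial because its $n$th power is. Therefore
\[
R\Gamma_c(V^{(j')},\cL^{(j')})=\textstyle\bigwedge^{j'}H^1_c(V,\cL)[-j'],
\]
and $\dim H^1_c(V,\cL)\le\beta_1+k$. For $j$ large in terms of $k$, the direct image of $\cK_{jk}$ on $X^{(k)}$ thus vanishes, and so does $H^*_{jk}(W_1)$.

Proposition \ref{prop:rec}(iii) now gives $H^i_{jk}(W_1)=0$ for all admissible $(j,k)$ and all $i\ge1$. The same holds for $W_2$, so $H^i_{jk}(W)=0$ for $i\ge2$. By Proposition \ref{prop:rec}(i),
\[
\Tr(F\mid H^{i+2}_{j+n,k+n})=\psi_3^n(z)q^{n+1}\Tr(F\mid H^i_{jk})\qquad(i\ge1).
\]
Neither trace depends on $z$, while $\psi_3^n(z)$ does. So both traces vanish. This holds over every large constant field, and hence $H^i_{jk}=0$ for $i\ge1$.

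For $i<0$ the group vanishes by Artin's theorem if $S$ is nonempty, and by duality if $S$ is empty. Proposition \ref{prop:euler} gives $\dim H^0_{jk}=N^-_{jk}$. Its weights are at most $\nu$, and they equal $\nu$ when $Y$ is projective.
\end{proof}

Theorem \ref{thm:main} also gives a square root error term for every coefficient when $\Delta=1-\alpha q^{n+1}x^ny^n$. Let $\phi=\phi_{A,B}$ and put
\[
\theta_{jk}=\sum_{t\in\Z}(\alpha q^{n+1})^tR_{j-nt,k-nt}.
\]
This is a finite sum, and $\theta_{j+n,k+n}=\alpha q^{n+1}\theta_{jk}$. The terms with $t\ge0$ add up to $(R/\Delta)_{jk}$. Bounding the others by the theorem, and using $q\ge3$, we find
\[
\Bigl|c_{jk}-\Bigl(\frac{M_1+M_2}{\Delta}\Bigr)_{jk}-\theta_{jk}\Bigr|\le12\,N(1,1)\,q^{(j+k)/2}
\qquad\text{for all }j,k\ge0.
\]

It remains to verify the two claims of sharpness. In \eqref{eq:special} with $g\ge1$, take $j=k=2gn$. By Proposition \ref{prop:euler}, $c_{jk}$ has rank $0$ and $c_{j-n,k-n}$ has rank $n^{2g}$. By \eqref{eq:Mcoef}, the coefficients of $M_1$ and $M_2$ contain the factor $[u^{2g}]\zeta(u)$, which has rank $0$. So $R_{2gn,2gn}$ has rank $-n^{2g}$, and it is nonzero over infinitely many constant field extensions.

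For the exponent, take $K=\F_q(t)$, $S=\{0,\infty\}$ and $\psi_1=\psi_2=1$. Let $\pi_0=-t$, $\pi_\infty=-1/t$ and $A=-B=[0]-[\infty]$. Then $M_1=M_2=0$ and $c_{00}=1$. In $c_{nn}$ the pairs $d=m=(t-c)^n$ with $c\ne0$ contribute $(q-1)q^{n-1}$. Writing $m=d+h$ for the other pairs, with $h\ne0$ of degree less than $n$, we get
\[
c_{nn}=(q-1)q^{n-1}+\sum_{d(0)\ne0}\sum_h\chi(\rho(d,h))\,\chi\Bigl(1+\frac{h(0)}{d(0)}\Bigr).
\]
Scaling $h$ does not change $\chi(\rho(d,h))$. Averaging over scalings replaces the last factor by $(q\mathbf 1_{h(0)=0}-1)/(q-1)$. The term with $\mathbf 1_{h(0)=0}$ vanishes on summing over $d$, because $0<\deg h<n$. In the other term the sum over $h$ vanishes unless $d=(t-c)^n$, and the total is $-(q-1)q^{n-1}$. Hence $c_{nn}=0$ and $R_{nn}=-q^{n+1}$. The exponent $(j+k)/2+1$ is therefore attained for every $n$, even without twists.

\end{document}
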